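# Cofibrant generation of Bousfield–Friedlander localizations and Vopěnka's principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandklayder, Bergner, Griffiths, Johnson and Santhanam proved that the localization of a functor category at a Bousfield endofunctor is cofibrantly generated, provided the endofunctor has a set of test morphisms. We show that test morphisms, in homotopy-invariant form, are both necessary and sufficient. We then show that the hypothesis can be dropped for all right proper combinatorial model categories if and only if Vopěnka's principle holds. If the principle fails, there is a counterexample on simplicial functors with values in simplicial sets. The main step is the construction of a non-accessible exact localization of a presentable stable ∞-category.

## 1. Introduction

Let $\mathcal M$ be a right proper model category. A *Bousfield endofunctor* is a functor $Q:\mathcal M\to\mathcal M$ with a natural transformation $\eta:\mathrm{id}\to Q$ such that:

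- (A1) $Q$ preserves weak equivalences;
- (A2) $\eta_{QX}$ and $Q\eta_X$ are weak equivalences;
- (A3′) $Q$ preserves homotopy pullback squares.

There is then a model structure $\mathcal M_Q$ with the same cofibrations as $\mathcal M$. Its weak equivalences, the *$Q$-equivalences*, are the maps that $Q$ sends to weak equivalences. Its fibrations, the *$Q$-fibrations*, are the fibrations whose naturality square for $\eta$ is a homotopy pullback. It is simplicial if $\mathcal M$ is. See [Bo, 9.3, 9.5, 9.7] and [BBGJS, §4].

As in [HTT], we fix a Grothendieck universe, whose elements are called *sets* and whose subsets are called *classes*. A *graph* is a nonempty set with a binary relation. A class of graphs is *rigid* if the only homomorphisms between its members are identities. *Vopěnka's principle* (VP) says that no proper class of graphs is rigid [AR, Ch. 6]. It fails if there are no measurable cardinals, and in particular in the smallest universe.

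### Previous results

- The main theorem of [BBGJS], Theorem 8.3, says that a localization $\operatorname{Fun}(\mathcal C,\mathcal D)_Q$ of a category of simplicial functors is cofibrantly generated if $Q$ has a set of test morphisms, under some auxiliary hypotheses.
- Taggart [Ta] strengthened the conclusion. For $\mathcal D$ proper and cellular or combinatorial, such a localization is a left Bousfield localization at a set of maps. He also noted that the auxiliary hypotheses on $\mathcal C$ in [BBGJS] are not used in its proof. He still assumes test morphisms.
- Under VP, results of Rosický–Tholen [RT] and Casacuberta–Chorny [CC] reduce localizations of combinatorial model categories to sets of maps.
- Assuming there are no measurable cardinals, Casacuberta, Scevenels and Smith [CSS] found a localization of spaces that is not generated by a set; see also [Ch]. This example does not satisfy (A3′). Indeed, spaces have no nontrivial left exact localizations.
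- In the stable case, Casacuberta, Gutiérrez and Rosický [CGR] proved from VP that every localizing subcategory is generated by a set. They asked whether large cardinals are needed.

### New results

Write $\mathcal M_\infty$ for the ∞-category underlying $\mathcal M$. A *localization* of an ∞-category means a reflection onto a full subcategory, whose objects are called *local*. A localization of a presentable ∞-category is *accessible* if the following equivalent conditions hold [HTT, 5.5.1.2, 5.5.4.2, 5.5.4.15]:

- the local objects form a presentable ∞-category;
- they are closed under $\nu$-filtered colimits for some regular $\nu$;
- they are the $S$-local objects for a set $S$ of maps.

A Bousfield endofunctor induces a localization $L$ of $\mathcal M_\infty$ [HTT, 5.2.7.4], which is left exact by (A3′). A *test set* for $Q$ is a set $T$ of maps of $\mathcal M_\infty$ such that a fibration is a $Q$-fibration exactly when it is right orthogonal to $T$ in $\mathcal M_\infty$. This is the definition of [BBGJS], with derived mapping spaces in place of cotensors.

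**Theorem A.** *Let $Q$ be a Bousfield endofunctor of a right proper model category $\mathcal M$ that is combinatorial or cellular.*

1. *If $Q$ has a test set, then $\mathcal M_Q$ is cofibrantly generated.*
2. *The converse holds if $\mathcal M$ is combinatorial or left proper.*
3. *If $\mathcal M$ is combinatorial, both conditions are equivalent to the accessibility of $L$.*

Our main result determines when the hypothesis on test morphisms can be removed. Categories $\operatorname{Fun}(\mathcal C,\mathrm{sSet})$ of simplicial functors carry the projective model structure.

**Theorem B.** *The following are equivalent.*

1. *Vopěnka's principle.*
2. *$\mathcal M_Q$ is cofibrantly generated for every right proper combinatorial model category $\mathcal M$ and every Bousfield endofunctor $Q$.*
3. *$\operatorname{Fun}(\mathcal C,\mathrm{sSet})_Q$ is cofibrantly generated for every small simplicial category $\mathcal C$ and every Bousfield endofunctor $Q$.*
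4. *Every Bousfield endofunctor of every such $\operatorname{Fun}(\mathcal C,\mathrm{sSet})$ has a set of test morphisms in the sense of [BBGJS].*
5. *Every left exact localization of an ∞-category of presheaves of spaces is accessible.*
6. *Every exact localization of a presentable stable ∞-category is accessible.*

The implication (1)⇒(2) is the argument of [RT], and (4)⇒(3) is a case of [BBGJS]. The main new assertion is that each of (2)–(6) implies VP. In particular, VP is necessary for the theorem of [CGR] quoted above. The construction has the following by-product, which needs no assumption on VP.

**Corollary C.** *There is a presentable stable ∞-category with no cogenerating set. Its homotopy category does not satisfy Brown representability for covariant functors.*

Section 2 proves Theorem A. Sections 3–5 prove (6)⇒(1), and Section 6 completes the proof of Theorem B.

Several ingredients adapt known ideas. Lemma 3.1 is a counting argument of the kind used by Hunter [Hu]. Tensor products of rapidly growing factors were suggested by Shelah's construction in [Sh]. Lemma 4.1(a) is a variant of Przeździecki's linearization of graphs [Pr]. Lemma 4.3 is a transfinite form of Ringel's simplification [Ri].

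## 2. Test sets

Let $W$ be the class of maps of $\mathcal M_\infty$ inverted by $L$. Let $\mathcal R$ be the class of maps $F\to G$ for which $F\to G\times_{LG}LF$ is an equivalence. Thus the $Q$-fibrations are the fibrations lying in $\mathcal R$. We have
$$\mathcal R=W^\perp .$$
Indeed, a map in $\mathcal R$ is a base change of a map between local objects, so it lies in $W^\perp$. Conversely, if $F\to G$ lies in $W^\perp$, then $F\to G\times_{LG}LF$ lies in $W^\perp$ by cancellation and in $W$ by left exactness. Hence it is an equivalence.

We also use the equivalence $(\mathcal M/D)_\infty\simeq\mathcal M_\infty/D$. For fibrant $D$ this is [Ci, 7.6.13], and right properness extends it to all $D$. The dual statement holds in left proper model categories.

**Proof of Theorem A.** (1) Let $I$ and $J$ be generating cofibrations and generating acyclic cofibrations of $\mathcal M$, and let $T$ be a test set. For local $F$ the map $F\to *$ is in $\mathcal R=T^\perp$, so $T\subseteq W$. We may enlarge $T$ inside $W$ so that with $X\to Y$ it contains the codiagonal $Y\sqcup_XY\to Y$.

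A map of spaces is an equivalence if it and all its iterated diagonals are surjective on $\pi_0$. Hence a map lies in $T^\perp$ as soon as all its lifting problems against $T$ are solvable in $\mathcal M_\infty$.

Up to equivalence there is only a set of diagrams $X\xrightarrow{t}Y\to D$ in $\mathcal M_\infty$ with $t\in T$ and $D$ the codomain of a member of $I$. Represent each by a cofibration between cofibrant objects of $\mathcal M/D$, and let $J'$ be the resulting set of maps of $\mathcal M$. The members of $J\cup J'$ are acyclic cofibrations of $\mathcal M_Q$. Their domains are small relative to cofibrations; for the cellular case see [Hi, 12.1.1 and §12.4].

It remains to show that a map $p:F\to G$ with the right lifting property against $J\cup J'$ is a $Q$-fibration. Let $D$ be the codomain of a member of $I$, and let a subscript $D$ denote pullback along a map $D\to G$. The object $F_D$ is fibrant in $\mathcal M/D$. So maps into it in $\mathcal M_\infty/D$ from cofibrant objects are represented by strict maps. The lifting property against $J'$ therefore gives $p_D\in T^\perp=\mathcal R$.

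Factor $p$ as
$$F\xrightarrow{j}F'\xrightarrow{q'}P\xrightarrow{q}G,$$
where $q$ is a $Q$-fibration, $q'j$ is a $Q$-equivalence, $j$ is an acyclic cofibration of $\mathcal M$, and $q'$ is a fibration of $\mathcal M$. The objects $F,F',P$ are fibrant over $G$, so their pullbacks to $D$ are homotopy pullbacks. Thus $j_D$ is a weak equivalence, and $(q'j)_D\in W$ by left exactness. Also $(q'j)_D\in W^\perp$, because $p_D$ and $q_D$ are in $W^\perp$. It follows that $q'_D$ is an acyclic fibration.

Every lifting problem of a member of $I$ against $q'$ factors through some $q'_D$. So $q'$ is an acyclic fibration, and $p\simeq q$ lies in $\mathcal R$.

(2) and (3). Suppose $\mathcal M$ is left proper and $T$ is a set of generating acyclic cofibrations of $\mathcal M_Q$. Then $\mathcal R\subseteq T^\perp$. Conversely, let $F\to G$ be a fibration in $T^\perp$, and take a strict lifting problem against $X\to Y$ in $T$. By properness, the model category of objects under $X$ and over $G$ presents the corresponding double slice of $\mathcal M_\infty$. In it $Y$ is cofibrant and $F$ is fibrant, so the lift in $\mathcal M_\infty$ yields a strict lift. Thus $T$ is a test set.

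Now let $\mathcal M$ be combinatorial, so that $\mathcal M_\infty$ is presentable [HA, 1.3.4.22]. If $\mathcal M_Q$ is cofibrantly generated, then $L\mathcal M_\infty\simeq(\mathcal M_Q)_\infty$ is presentable, so $L$ is accessible. If $L$ is accessible, then
$$W=\operatorname{Fun}(\Delta^1,\mathcal M_\infty)\times_{\operatorname{Fun}(\Delta^1,L\mathcal M_\infty)}L\mathcal M_\infty$$
is presentable and closed under colimits of arrows [HTT, 5.5.3.13]. So it is generated under colimits by a set $T$, and $T^\perp=W^\perp=\mathcal R$. Together with (1), this proves the theorem. ∎

For $\mathcal M=\operatorname{Fun}(\mathcal C,\mathrm{sSet})$, a set of test morphisms in the sense of [BBGJS] is a set of maps $X\to Y$ of $\mathcal M$ with the following property. A fibration $F\to G$ is a $Q$-fibration if and only if all the squares of strict simplicial mapping spaces
$$\begin{array}{ccc}\operatorname{Map}(Y,F)&\to&\operatorname{Map}(X,F)\\ \downarrow&&\downarrow\\ \operatorname{Map}(Y,G)&\to&\operatorname{Map}(X,G)\end{array}$$
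are homotopy pullbacks.

**Lemma 2.1.** *Such a set exists if and only if $\operatorname{Fun}(\mathcal C,\mathrm{sSet})_Q$ is cofibrantly generated.*

*Proof.* If $\mathcal M_Q$ is cofibrantly generated, Theorem A gives a test set, and hence a set $J'$ as above. For a member of $J'$, the square is a homotopy pullback exactly when its corner map is an acyclic fibration. This holds for $Q$-fibrations because $\mathcal M_Q$ is simplicial. It also implies the lifting property. So $J'$ is a set of test morphisms.

Conversely, given a set of test morphisms, a fibrant $F$ is local exactly when all the maps $\operatorname{Map}(Y,F)\to\operatorname{Map}(X,F)$ are weak equivalences. For large $\nu$ this condition is preserved by $\nu$-directed colimits. Directed colimits in $\mathcal M$ preserve fibrancy and are homotopy colimits. Thus $L$ is accessible, and Theorem A applies. ∎

## 3. Towers

Let $k=\mathbb F_2$. All algebras and tensor products are over $k$. We write $D(R)$ for the derived ∞-category of left $R$-modules and $[-,-]$ for homotopy classes of maps. We write $D^{\ge p}$ for the complexes with $H^i=0$ for $i<p$. It is closed under extensions, limits and filtered colimits. If $N$ is a module and $Y\in D^{\ge p}$, then $\operatorname{RHom}(N,Y)\in D^{\ge p}$, and its $p$th cohomology is $\operatorname{Hom}(N,H^pY)$.

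For an $R$-module $N$, an $R'$-module $N'$ and $Y\in D(R\otimes R')$, there are natural equivalences
$$\operatorname{RHom}_{R'}(N',\operatorname{RHom}_R(N,Y))\simeq\operatorname{RHom}_{R\otimes R'}(N\otimes N',Y)\simeq\operatorname{RHom}_R(N,\operatorname{RHom}_{R'}(N',Y)).\tag{3.1}$$

A *pointed module* is a module $Z$ with a chosen nonzero element, viewed as a map $R\to Z$. For $Y\in D(R)$ put
$$\operatorname{tr}_Z(Y)=\operatorname{im}\big([Z,Y]\to[R,Y]=H^0Y\big).$$

A *filtration* of a module $M$ is a continuous well-ordered chain of submodules $M^\xi$ running from $0$ to $M$. Put $\operatorname{gr}_\xi M=M^{\xi+1}/M^\xi$. The *degree* of $x\neq0$ is the $\xi$ with $x\in M^{\xi+1}\setminus M^\xi$, and its *leading term* is its image in $\operatorname{gr}_\xi M$. We set $\deg 0=-1$.

An *$\mathcal S$-filtration* is one in which each $\operatorname{gr}_\xi M$ is zero or is identified with a member of $\mathcal S$. The class $\operatorname{Filt}\mathcal S$ of modules admitting one is closed under direct sums and transfinite extensions. We use the following elementary fact.

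**(F)** A filtration-preserving map that is injective on each $\operatorname{gr}_\xi$ preserves degrees. Hence it is injective, and its cokernel is filtered by the cokernels of the maps on the $\operatorname{gr}_\xi$.

For an infinite regular cardinal $\kappa$, let $\Gamma_\kappa$ be the algebra with basis $1$ and $t_{ij}$ ($i\le j<\kappa$), where $t_{ij}t_{j'l}=\delta_{jj'}t_{il}$. For a module $M$ put $M_j=t_{jj}M$. These spaces form an inverse system. A *tower* is a module with $M=\bigoplus_jM_j$, which is the same as an inverse system of vector spaces indexed by $\kappa$.

Let $\underline k$ be the constant tower, pointed by $1\in\underline k_0$. Then $\operatorname{Hom}(\underline k,M)=\lim_jM_j$ for every module $M$. Call a tower $Z$ *separated* if $Z_j\to Z_1$ is injective for all $j\ge1$ and, regarding these maps as inclusions, $\bigcap_{j\ge1}Z_j=0$. Nothing is required of $Z_1\to Z_0$.

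**Lemma 3.1.** *For every set $\mathcal Y$ of objects of $D(\Gamma_\kappa)$ there is a pointed separated tower $Z$ with $\operatorname{tr}_Z(Y)\subseteq\operatorname{tr}_{\underline k}(Y)$ for all $Y\in\mathcal Y$.*

*Proof.* Represent the members of $\mathcal Y$ by complexes. Choose a strong limit cardinal $\theta>\kappa$ of cofinality $\kappa$ that exceeds their cardinalities and $|\mathcal Y|$. Then $\theta^{<\kappa}=\theta$ and $\theta^\kappa=2^\theta$.

Let $V$ be a vector space of cardinality $\theta$. For $j\ge1$ put $F_j=\prod_{j\le i<\kappa}V$, with transition maps given by extension by zero. Let $K_j\subseteq F_j$ consist of the elements whose support is bounded in $\kappa$. Put $F_0=F_1/K_1$ and $K_0=0$. Then $K$ is a subtower of $F$ of cardinality $\theta$. The quotient $F/K$ is the constant tower on $F_0$, and $\dim F_0=2^\theta$.

For $Y\in\mathcal Y$ consider the evaluation map
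$$\rho_Y:[F,Y]\to\operatorname{Hom}_k\big(F_0,\;H^0Y/\operatorname{tr}_{\underline k}(Y)\big).$$
Every element of $F_0$ is the image of the base point under a map $\underline k\to F/K$. So $\rho_Y$ vanishes on the image of $[F/K,Y]$, and
$$|\operatorname{im}\rho_Y|\le|[K,Y]|\le2^\theta .$$
The last inequality holds because $K$ has a free resolution of cardinality $\theta$.

For a linear map $\epsilon:F_0\to k$, let $Z^\epsilon$ be obtained from $F$ by replacing $F_0$ with $k$ along $\epsilon$. It is separated, it is pointed by $1\in Z^\epsilon_0$, and it receives a map from $F$. Suppose $y\in\operatorname{tr}_{Z^\epsilon}(Y)$ has nonzero class $\bar y$ modulo $\operatorname{tr}_{\underline k}(Y)$. Then $x\mapsto\epsilon(x)\bar y$ belongs to $\operatorname{im}\rho_Y$.

For fixed $(Y,y)$ this happens for at most $2^\theta$ maps $\epsilon$. There are at most $\theta$ pairs $(Y,y)$, and there are $2^{2^\theta}$ maps $\epsilon$. So some $Z^\epsilon$ has the required property. ∎

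Put $\kappa_1=\omega$ and $\kappa_{l+1}=(2^{\kappa_l})^+$. For $d\ge1$ let
$$R(d)=\Gamma_{\kappa_1}\otimes\cdots\otimes\Gamma_{\kappa_d},\qquad B(d)=\underline k\otimes\cdots\otimes\underline k,$$
where $B(d)$ is pointed by the tensor product of the base points. Let $\mathcal Z(d)$ be the class of modules $Z^1\otimes\cdots\otimes Z^d$ with $Z^l$ a separated tower over $\Gamma_{\kappa_l}$.

**Lemma 3.2.** *For every set $\mathcal Y$ of objects of $D(R(d))$ there is a pointed $Z\in\mathcal Z(d)$ with $\operatorname{tr}_Z(Y)\subseteq\operatorname{tr}_{B(d)}(Y)$ for all $Y\in\mathcal Y$. The dimension of $Z$ may be any sufficiently large cardinal.*

*Proof.* We use induction on $d$, starting from Lemma 3.1. Write $R(d)=R'\otimes\Gamma$ and $B(d)=B'\otimes\underline k$. First choose $Z'\in\mathcal Z(d-1)$ for the objects $\operatorname{RHom}_\Gamma(\underline k,Y)$. Then choose a separated tower $Z''$ for the objects $\operatorname{RHom}_{R'}(Z',Y)$.

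Let $f:Z'\otimes Z''\to Y$ be a map. By (3.1) and the choice of $Z''$, its restriction to $Z'\otimes\Gamma$ factors through a map $g:Z'\otimes\underline k\to Y$. By the choice of $Z'$, the restriction of $g$ to $R'\otimes\underline k$ factors through a map $B'\otimes\underline k\to Y$. All three maps have the same value on the base point. So $Z=Z'\otimes Z''$ works.

To increase the dimension, replace $Z$ by a direct sum of copies of itself, pointed in one summand. This is again in $\mathcal Z(d)$. ∎

**Lemma 3.3.** *If $M\in\operatorname{Filt}\mathcal Z(d)$, then $\operatorname{Ext}^p_{R(d)}(B(d),M)=0$ for $p<d$.*

*Proof.* Let $M_j$ refer to the last tensor factor of $R(d)$, and filter it by the submodules $(M^\xi)_j$. By (F), the maps $M_j\to M_1$ for $j\ge1$ are injective and preserve degrees.

If $d=1$, the leading term of a nonzero element of $\bigcap_{j\ge1}M_j$ would lie in $\bigcap_{j\ge1}Z_j$ for a separated tower $Z$. So $\lim_jM_j=0$, as required.

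Let $d\ge2$ and assume the result for $d-1$. Put $R'=R(d-1)$, $B'=B(d-1)$, $\mu=\kappa_{d-1}$, $\kappa=\kappa_d$, and
$$\mathcal E=\operatorname{Filt}\mathcal Z(d-1),\qquad\Phi=\operatorname{Ext}^{d-1}_{R'}(B',-).$$
By induction, $\Phi$ sends every injection with cokernel in $\mathcal E$ to an injection. As $R'$-modules, $M$ and $M_1/M_j$ belong to $\mathcal E$. Hence $\operatorname{RHom}_{R'}(B',M)\in D^{\ge d-1}$. By (3.1), the groups in question vanish for $p<d-1$, and
$$\operatorname{Ext}^{d-1}_{R(d)}(B(d),M)=\lim_j\Phi(M_j)=\bigcap_{j\ge1}\Phi(M_j)\subseteq\Phi(M_1).$$

Let $z$ lie in this intersection. The module $B'$ has a free resolution of cardinality at most $\mu$. So $z$ is represented by a cocycle taking at most $\mu$ values.

For large $\chi$, choose an elementary submodel $\mathfrak M\prec(H(\chi),\in)$ of cardinality $2^\mu$ that is closed under sequences of length $\mu$. We require it to contain these values, all elements of $R'$, all ordinals $\le\mu$, and, as a single element, the module $M$ with its $\mathcal Z(d)$-filtration. Put
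$$N=M_1\cap\mathfrak M,\qquad j=\sup(\mathfrak M\cap\kappa)<\kappa .$$
Then $N$ is an $R'$-submodule, and $z$ is the image of some $w\in\Phi(N)$.

We claim that $N\to M_1/M_j$ is injective with cokernel in $\mathcal E$. This finishes the proof: $w$ maps to zero in $\Phi(M_1/M_j)$ because $z\in\Phi(M_j)$, so $w=0$ and $z=0$.

Filter $N$ by the submodules $N\cap M^\xi$. If $\xi\notin\mathfrak M$ then $\operatorname{gr}_\xi N=0$, since the degree of a nonzero element of $N$ belongs to $\mathfrak M$. Suppose $\xi\in\mathfrak M$ and $\operatorname{gr}_\xi M=Z^1\otimes\cdots\otimes Z^d$. Put $U^l=Z^l\cap\mathfrak M$ for $l<d$, and $U=Z^d_1\cap\mathfrak M$.

By elementarity, an element of $(\operatorname{gr}_\xi M_1)\cap\mathfrak M$ has a lift in $\mathfrak M$ and is a finite sum of pure tensors with entries in $\mathfrak M$. So $\operatorname{gr}_\xi N\to\operatorname{gr}_\xi(M_1/M_j)$ is the map
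$$U^1\otimes\cdots\otimes U^{d-1}\otimes U\longrightarrow Z^1\otimes\cdots\otimes Z^{d-1}\otimes(Z^d_1/Z^d_j).\tag{3.2}$$
For $0\neq x\in U$, the least $i\ge1$ with $x\notin Z^d_i$ belongs to $\mathfrak M$. Thus $U\cap Z^d_j=0$, and (3.2) is injective.

For $l<d$, the module $U^l$ is a separated subtower of $Z^l$, and $U^l_i=U^l_1\cap Z^l_i$ for $i\ge1$. The quotient $Z^l/U^l$ is also separated. To see this, let $x\in\bigcap_{i\ge1}(U^l_1+Z^l_i)$, and choose $u_i\in U^l_1$ with $x-u_i\in Z^l_i$. The sequence $(u_i)$ belongs to $\mathfrak M$. It determines $x$ uniquely, because $Z^l$ is separated. So $x\in U^l_1$.

The cokernel of (3.2) has a finite filtration by tensor products in which the $l$th factor, for $l<d$, is $U^l$, $Z^l$ or $Z^l/U^l$, and the last factor is a vector space. Hence it lies in $\mathcal E$. The claim now follows from (F). ∎

## 4. Modules built from graphs

Let $\Lambda$ be the free algebra on a symbol $e$ and symbols $u^*$, one for each function $u:\omega\to\omega$. For a graph $G$, let $P_G$ be the vector space with basis $G^\omega$. Make it a $\Lambda$-module by putting $u^*s=s\circ u$, and $es=s$ if $(s(0),s(1))$ is an edge and $es=0$ otherwise. Note that $\operatorname{im}s\subseteq\operatorname{im}t$ if and only if $s=t\circ u$ for some $u$.

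**Lemma 4.1.**

(a) *Let $V$ be a vector space. Every $\Lambda$-linear map $f:P_G\to P_H\otimes V$ has the form $f(s)=\sum_{i=1}^m(h_i\circ s)\otimes v_i$, for graph homomorphisms $h_i:G\to H$ and vectors $v_i\in V$.*

(b) *Let $M$ have a filtration whose quotients are of the form $P_H\otimes V$, for varying $H$ and $V$. For every $\Lambda$-linear $f:P_G\to M$, the degrees of the elements $f(s)$, $s\in G^\omega$, have a maximum.*

*Proof.* (a) Suppose $s(p)=s(q)$. Let $u$ send $q$ to $p$ and fix everything else. Then $f(s)=u^*f(s)$, so every sequence in the support of $f(s)$ takes equal values at $p$ and $q$. Thus $f(s)$ is obtained by composition with $s$ from a unique element of $k[H^{\operatorname{im}s}]\otimes V$.

By compatibility with the operators $u^*$, this element depends only on $C=\operatorname{im}s$. Call it $c_C$. These elements are compatible with restriction, so the finite number $|\operatorname{supp}c_C|$ is monotone in $C$. A countable union of countable sets is countable, so this number attains a maximum $m$ at some $C_0$.

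For $C\supseteq C_0$, restriction is a bijection $\operatorname{supp}c_C\to\operatorname{supp}c_{C_0}$ preserving coefficients. The supports therefore glue to functions $h_1,\dots,h_m:G\to H$, distinct on $C_0$, which give the stated formula with all $v_i\neq0$.

Given an edge $(x,y)$, choose $s$ with $s(0)=x$, $s(1)=y$ and $\operatorname{im}s\supseteq C_0$. The equation $ef(s)=f(s)$ shows that each $(h_ix,h_iy)$ is an edge.

(b) The degree of $f(s)$ is monotone in $\operatorname{im}s$. If there is no maximum, choose $s_0,s_1,\dots$ with increasing images and with $\deg f(s_n)$ strictly increasing. Choose $t$ whose image is the union of their images.

The finitely many sequences occurring in the leading term of $f(t)$ are distinct on some interval $[0,q]$. For $u(p)=\min(p,q)$, the operator $u^*$ does not kill this leading term. So $\deg f(t\circ u)=\deg f(t)$. But $t\circ u$ has finite image, contained in some $\operatorname{im}s_n$. Thus $\deg f(t)\le\deg f(s_n)<\deg f(t)$, a contradiction. ∎

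For $n\ge0$ put $R_n=R(2n+1)$, $B_n=B(2n+1)$ and $\mathcal Z_n=\mathcal Z(2n+1)$. Define algebras
$$A_0=\Lambda,\qquad A_{n+1}=(A_n\otimes R_n)*\Lambda,\qquad A=\operatorname{colim}_nA_n,$$
where $*$ is the coproduct of $k$-algebras. An $A_{n+1}$-module is thus an $(A_n\otimes R_n)$-module with an additional, unrelated, $\Lambda$-module structure. Write $\Lambda_n$ for the last copy of $\Lambda$ in $A_n$.

Fix a class $\mathcal G$ of graphs of unbounded cardinalities. An *admissible module* is given by the following data, for all $n\ge0$:

- a graph $G_n\in\mathcal G$ and a pointed module $(Z_n,r_n)$ with $Z_n\in\mathcal Z_n$;
- an $A_n$-module $X_n$, identified as a $\Lambda_n$-module with $P_{G_n}$;
- an identification $X_{n+1}=X_n\otimes Z_n$ of $(A_n\otimes R_n)$-modules.

We denote it by the $A$-module $X=\operatorname{colim}_nX_n$, where the colimit is taken along $x\mapsto x\otimes r_n$. We call $G_0$ its *initial graph*.

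As an $A_n$-module, $X=X_n\otimes V_n$, where $V_n=\operatorname{colim}_m(Z_n\otimes\cdots\otimes Z_m)$ is regarded as a vector space. The submodule $X_n$ is $X_n\otimes v_n$, where $v_n=r_n\otimes r_{n+1}\otimes\cdots$. As an $R_n$-module, $X$ is a direct sum of copies of $Z_n$.

*In the rest of this section, $\mathcal G$ is rigid and $\mathcal S$ is a set of admissible modules with pairwise distinct initial graphs.*

**Lemma 4.2.** *Let $X\in\mathcal S$, let $M$ have an $\mathcal S$-filtration, and let $f:X\to M$ be nonzero. Then there is $\xi$ such that $f(X)\subseteq M^{\xi+1}$, the quotient $\operatorname{gr}_\xi M$ is the member $X$ of $\mathcal S$, and the induced map $X\to\operatorname{gr}_\xi M$ is the identity. In particular, $f$ is injective, and there are no nonzero maps between distinct members of $\mathcal S$.*

*Proof.* Suppose $f|X_n\neq0$. By Lemma 4.1(b), applied to $\Lambda_n$, there is $\xi$ such that $f(X_n)\subseteq M^{\xi+1}$ and the induced map
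$$\bar f:X_n=P_{G_n}\longrightarrow\operatorname{gr}_\xi M=X'=P_{G'_n}\otimes V'_n$$
is nonzero. Here $X'\in\mathcal S$. By Lemma 4.1(a) and rigidity, $G'_n=G_n$ and $\bar f(x)=x\otimes w_n$ for some $w_n\neq0$. So $f$ sends every nonzero element of $X_n$ to an element of degree $\xi$.

This applies to all large $n$, so $f|X_0\ne0$. Hence it applies to all $n$, with the same $\xi$. In particular $G'_0=G_0$, so $X'=X$.

Comparing the formulas on $X_0\subseteq X_n$ gives $w_0=r_0\otimes\cdots\otimes r_{n-1}\otimes w_n$. For large $n$ we also have $w_0\in Z_0\otimes\cdots\otimes Z_{n-1}\otimes v_n$. Since $k=\mathbb F_2$, this forces $w_n=v_n$. Thus $\bar f$ is the identity. ∎

**Lemma 4.3.** *The full subcategory $\operatorname{Filt}\mathcal S$ of $A$-modules is closed under kernels, extensions and colimits.*

*Proof.* Only kernels and cokernels need proof. Let $g:N\to M$ be a map between modules with $\mathcal S$-filtrations. Give quotients of $M$ the image filtration. Call a submodule $U\subseteq M$ *good* if each surjection $\operatorname{gr}_\xi M\to\operatorname{gr}_\xi(M/U)$ is zero or bijective. In that case $M/U$ is $\mathcal S$-filtered.

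Unions of chains of good submodules are good. If $U$ is good and $U'/U$ is good in $M/U$, then $U'$ is good. By Lemma 4.2, the image of a map from a member of $\mathcal S$ is good.

Now $g(N^{\zeta+1})/g(N^\zeta)$ is the image of the map
$$g_\zeta:\operatorname{gr}_\zeta N\to M/g(N^\zeta).$$
By transfinite induction every $g(N^\zeta)$ is good, so $\operatorname{coker}g\in\operatorname{Filt}\mathcal S$. The filtration $\ker g\cap N^\zeta$ of $\ker g$ has quotients $\ker g_\zeta$. By Lemma 4.2, each of these is zero or all of $\operatorname{gr}_\zeta N$. ∎

**Lemma 4.4.** *Let $X\in\mathcal S$ and $\mathcal S'=\mathcal S\setminus\{X\}$. There is $M\in D^{\ge0}(A)$ with all cohomology modules in $\operatorname{Filt}\mathcal S$, such that $[X,M]\neq0$ and $\operatorname{RHom}_A(X',M)=0$ for all $X'\in\mathcal S'$.*

*Proof.* We run the small object argument starting from $X$, attaching one cell at a time and only along nonzero maps.

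Choose a regular $\nu$ such that all members of $\mathcal S'$ are $\nu$-compact in $D(A)$, and perform $\nu$ rounds. At the start of a round, well-order the homotopy classes of maps from the objects $X'[-p]$, with $X'\in\mathcal S'$ and $p\in\mathbb Z$, to the current object. Treat these in turn. If the induced map to the current object is still nonzero, replace that object by its cofiber. Take colimits at all limit stages. By $\nu$-compactness, the final object $M$ satisfies $\operatorname{RHom}_A(X',M)=0$ for $X'\in\mathcal S'$.

By Lemma 4.3, every object in this construction has cohomology in $\operatorname{Filt}\mathcal S$. Every such object also lies in $D^{\ge0}$. Indeed, a nonzero map $X'[-p]\to M'$ with $M'\in D^{\ge0}$ has $p\ge0$. If $p\ge1$, its cofiber is in $D^{\ge0}$. If $p=0$, then $X'\to H^0M'$ is nonzero, hence injective by Lemma 4.2, and the cofiber is again in $D^{\ge0}$.

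Finally, the cofiber $C$ of $X\to M$ has cohomology in $\operatorname{Filt}\mathcal S'$, by Lemma 4.3 for $\mathcal S'$. Members of $\mathcal S'$ have no nonzero maps to $X$, so neither does $H^{-1}C$. Hence $X\to H^0M$ is injective. ∎

## 5. A non-accessible exact localization

We suppress restriction of scalars from the notation. For $Y\in D(A_{n+1})$, evaluation at the base point of $B_n$ defines a natural cofiber sequence in $D(A_n)$:
$$\operatorname{RHom}_{R_n}(B_n,Y)\longrightarrow Y\xrightarrow{\ \pi_n\ }\Psi_nY .\tag{5.1}$$
The functor $\Psi_n:D(A_{n+1})\to D(A_n)$ is exact and accessible, and it preserves limits. It sends $D^{\ge p}$ into $D^{\ge p-1}$.

Let $\mathcal T$ be the ∞-category of sequences
$$Y=\big(Y_n\in D(A_n),\ \ \sigma_n:\Psi_nY_{n+1}\to Y_n\big)_{n\ge0}.$$
Formally, it is the pullback of
$$\prod_n\operatorname{Fun}(\Delta^1,D(A_n))\longrightarrow\prod_nD(A_n)^2\longleftarrow\prod_nD(A_n),$$
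where the right-hand functor is $(Y_n)\mapsto(\Psi_nY_{n+1},Y_n)$. Both functors are accessible and preserve limits. So $\mathcal T$ is presentable and stable, and the projections $Y\mapsto Y_n$ are accessible and preserve limits [HTT, 5.5.3.18]. Note that $\mathcal T$ does not depend on $\mathcal G$.

For an admissible module $X$, define $h_X:\mathcal T\to D(k)$ by
$$h_X(Y)=\lim_n\operatorname{RHom}_{A_n}(X_n,Y_n).$$
The transition maps are the composites
$$\operatorname{RHom}_{A_{n+1}}(X_{n+1},Y_{n+1})\to\operatorname{RHom}_{A_n}(X_n,Y_{n+1})\xrightarrow{\sigma_n\pi_n}\operatorname{RHom}_{A_n}(X_n,Y_n).\tag{5.2}$$
The functor $h_X$ is accessible and preserves limits, so it has a left adjoint [HTT, 5.5.2.9]. Let $\widehat X\in\mathcal T$ be the value of this adjoint at $k$. Then $H^ph_X(Y)=[\widehat X,Y[p]]$.

The next two propositions do not use rigidity.

**Proposition 5.1.** *For every set $\mathcal Y$ of objects of $\mathcal T$ and every $G_0\in\mathcal G$, there is an admissible module $X$ with initial graph $G_0$ such that $h_X(Y)=0$ for all $Y\in\mathcal Y$.*

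*Proof.* Put $X_0=P_{G_0}$. Given $X_n$, put
$$E_Y=\operatorname{RHom}_{A_n}(X_n,Y_{n+1})\in D(R_n).$$
Choose $(Z_n,r_n)$ by Lemma 3.2, for all shifts of all the objects $E_Y$ with $Y\in\mathcal Y$. We may arrange that $\dim Z_n=\dim P_{G_{n+1}}$ for some infinite $G_{n+1}\in\mathcal G$, and that this dimension is at least $\dim X_n$. Choose a linear isomorphism $X_n\otimes Z_n\cong P_{G_{n+1}}$. It makes $X_{n+1}=X_n\otimes Z_n$ an $A_{n+1}$-module.

By (3.1), the first map in (5.2) factors through the evaluation map $\operatorname{RHom}_{R_n}(Z_n,E_Y)\to E_Y$. By the choice of $Z_n$, its image on cohomology is contained in that of $\operatorname{RHom}_{R_n}(B_n,E_Y)\to E_Y$. By (3.1) and (5.1), this latter image is killed by $\pi_n$. So all the transition maps (5.2) vanish on cohomology, and $h_X(Y)=0$ by the Milnor sequence. ∎

**Proposition 5.2.** *Let $M\in D^{\ge0}(A)$, and suppose that each cohomology module of $M$ has a filtration by admissible modules. Then there is $Y\in\mathcal T$ such that $h_X(Y)\simeq\operatorname{RHom}_A(X,M)$ for every admissible $X$.*

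*Proof.* As an $R_m$-module, each $H^qM$ belongs to $\operatorname{Filt}\mathcal Z_m$. Lemma 3.3 and the first-quadrant spectral sequence with terms $\operatorname{Ext}^p_{R_m}(B_m,H^qM)$ give
$$\operatorname{fib}(\pi_m:M\to\Psi_mM)=\operatorname{RHom}_{R_m}(B_m,M)\in D^{\ge2m+1}.$$

For $m\ge n$ put $Y_n^m=\Psi_n\cdots\Psi_{m-1}M\in D(A_n)$, so that $Y_n^n=M$. The map $\pi_m$ induces a map $Y_n^m\to Y_n^{m+1}$. Each $\Psi_i$ lowers the bound by at most one, so the fiber of this map lies in $D^{\ge m+n+1}$. Put $Y_n=\operatorname{colim}_mY_n^m$. Then
$$\operatorname{fib}(Y_n^m\to Y_n)\in D^{\ge m+n+1}.\tag{5.3}$$

For $m>n$, the map $Y_n^m=\Psi_nY_{n+1}^m\to\Psi_nY_{n+1}$ has fiber in $D^{\ge m+n+1}$, by (5.3) for $n+1$. Passing to the colimit over $m$ gives an equivalence $Y_n\to\Psi_nY_{n+1}$. Let $\sigma_n$ be its inverse. This defines $Y\in\mathcal T$.

Let $\iota_n:M=Y_n^n\to Y_n$ be the canonical map. By construction, $\sigma_n\circ\Psi_n(\iota_{n+1})$ is the canonical map $Y_n^{n+1}\to Y_n$. Naturality of $\pi_n$ therefore gives $\sigma_n\pi_n\iota_{n+1}\simeq\iota_n$. We obtain a map of inverse sequences
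$$\operatorname{RHom}_{A_n}(X_n,M)\longrightarrow\operatorname{RHom}_{A_n}(X_n,Y_n).$$
Its $n$th fiber lies in $D^{\ge n+1}$ by (5.3), so it induces an equivalence on limits.

Finally, $\operatorname{colim}_n(A\otimes^{\mathbf L}_{A_n}X_n)\simeq X$, because the colimit of the corresponding bar complexes is the bar resolution of $X$ over $A$. So the limit of the left-hand sequence is $\operatorname{RHom}_A(X,M)$. ∎

**Theorem 5.3.** *If VP fails, then $\mathcal T$ has an exact localization that is not accessible.*

*Proof.* Let $\mathcal G$ be a rigid proper class of graphs. Its members are pairwise non-isomorphic, so their cardinalities are unbounded. Choose distinct graphs $G^\alpha\in\mathcal G$ for $\alpha\in\mathrm{Ord}$. Let $(E_\alpha)_{\alpha\in\mathrm{Ord}}$ list all objects of $\mathcal T$ up to equivalence.

We choose admissible modules $X^\alpha$ recursively. Given $X^\beta$ for $\beta<\alpha$, put
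$$\mathcal L_\alpha=\{Y\in\mathcal T: h_{X^\beta}(Y)=0\text{ for all }\beta<\alpha\}.$$
These are the objects local for the set of maps $\widehat{X^\beta}[p]\to0$. So there is a reflection $L_\alpha$ onto $\mathcal L_\alpha$ [HTT, 5.5.4.15]. By Proposition 5.1, choose $X^\alpha$ with initial graph $G^\alpha$ such that
$$h_{X^\alpha}(L_\beta E_\beta)=0\quad\text{for all }\beta\le\alpha.\tag{5.4}$$

Let $\mathcal L=\bigcap_\alpha\mathcal L_\alpha$, a stable subcategory. The object $L_\beta E_\beta$ is killed by $h_{X^\alpha}$ for $\alpha<\beta$ by definition, and for $\alpha\ge\beta$ by (5.4). So it lies in $\mathcal L$. Since $\mathcal L\subseteq\mathcal L_\beta$, the map $E_\beta\to L_\beta E_\beta$ is a reflection into $\mathcal L$. Thus $\mathcal L$ is reflective. The reflection $L$ is exact, being a left adjoint between stable ∞-categories. Moreover, $L_\gamma E_\beta\simeq LE_\beta$ whenever $\gamma\ge\beta$.

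Suppose that $\mathcal L$ consists of the $S$-local objects for a set $S$ of maps. Choose $\gamma$ so that all sources and targets of members of $S$ occur among the $E_\beta$ with $\beta\le\gamma$. Then $L_\gamma$ inverts $S$, because $L$ does. Hence $\mathcal L_\gamma\subseteq\mathcal L$.

On the other hand, apply Lemma 4.4 with $\mathcal S=\{X^\beta:\beta\le\gamma\}$ and $X=X^\gamma$, and then apply Proposition 5.2. This gives $Y\in\mathcal L_\gamma$ with $h_{X^\gamma}(Y)\neq0$, a contradiction. ∎

**Proof of Corollary C.** Let $\mathcal G$ be the class of all graphs. Proposition 5.2 with $M=X$ shows that $\widehat X\neq0$ for every admissible $X$. By Proposition 5.1, no set of objects cogenerates $\mathcal T$.

With $(E_\alpha)$ as above, choose nonzero objects $C_\alpha$ such that $[C_\alpha,E_\beta]=0$ for $\beta\le\alpha$. Put $H(Y)=\prod_\alpha[C_\alpha,Y]$. For each $Y$ only a set of factors is nonzero. So $H$ is a product-preserving homological functor to abelian groups. If $H\cong[C,-]$, then every $C_\alpha$ is a retract of $C$ by the Yoneda lemma. This is impossible, since $[C_\alpha,C]=0$ for large $\alpha$. ∎

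## 6. Return to functor categories

**Proposition 6.1.** *If a presentable stable ∞-category $\mathcal T$ has a non-accessible exact localization, then some ∞-category of presheaves of spaces has a non-accessible left exact localization.*

*Proof.* Let $L$ be the localization and $\mathcal L$ its subcategory of local objects. Let $\int\mathcal T$ be the ∞-category of pairs $(K,E)$, with $K$ a space and $E:K\to\mathcal T$ a functor. A map $(K,E)\to(K',E')$ consists of maps $f:K\to K'$ and $E\to f^*E'$. Hoyois proved that $\int\mathcal T$ is an ∞-topos [Ho, Example 7]. So it is a left exact reflective subcategory of a presheaf ∞-category $\mathcal P$.

The functor $(K,E)\mapsto(K,L\circ E)$ is a reflection of $\int\mathcal T$ onto $\int\mathcal L$. Finite limits in $\int\mathcal T$ are computed by taking the limit of the spaces, pulling the functors back to it, and taking their pointwise limit. Hence this reflection is left exact, and $\int\mathcal L$ is a left exact reflective subcategory of $\mathcal P$.

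The functor $\mathcal T\to\int\mathcal T$, $E\mapsto(*,E)$, is right adjoint to $(K,E)\mapsto\operatorname{colim}_KE$. So the composite $\mathcal T\to\mathcal P$ has a left adjoint $F$. The preimage of $\int\mathcal L$ under this composite is $\mathcal L$. If $\int\mathcal L$ consisted of the $S$-local objects for a set $S$, then $\mathcal L$ would consist of the $F(S)$-local objects, contrary to hypothesis. ∎

A Bousfield endofunctor must be a strict functor with a strictly natural coaugmentation. For a non-accessible localization, the small object argument alone does not provide one.

**Proposition 6.2.** *Let $\mathcal M=\operatorname{Fun}(\mathcal C,\mathrm{sSet})$, and let $L$ be any localization of $\mathcal M_\infty$. There are a functor $Q:\mathcal M\to\mathcal M$ and a natural transformation $\eta:\mathrm{id}\to Q$ such that every $QX$ is local and every $\eta_X$ is an $L$-equivalence. If $L$ is left exact, then $Q$ is a Bousfield endofunctor inducing $L$.*

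*Proof.* **Step 1: approximations.** Choose an increasing family $(S_\beta)_{\beta\in\mathrm{Ord}}$ of sets of $L$-equivalences whose union represents all $L$-equivalences. Let $J_\beta$ be a set of generating acyclic cofibrations for the left Bousfield localization of $\mathcal M$ at $S_\beta$ [HTT, A.3.7.3].

Put $F_0=\mathrm{id}$. Let $F_{\beta+1}X$ be the fibrant replacement of $F_\beta X$ given by Quillen's small object argument for $J_\beta$. Take colimits at limit ordinals. These functors have the following properties.

- (a) Each $F_\beta$ preserves monomorphisms.
- (b) For $\beta\le\gamma$, the map $F_\beta X\to F_\gamma X$ is a monomorphism. For $f:X\to X'$, the map $F_\gamma f$ sends simplices outside $F_\beta X$ to simplices outside $F_\beta X'$.
- (c) The map $X\to F_\beta X$ is an $L$-equivalence. For fixed $X$, the object $F_\beta X$ is local for all large $\beta$.

For (a) and (b), note that each step attaches one cell for each attaching map, and the members of $J_\beta$ are monomorphisms. A map of objects sends new simplices to new simplices, and a monomorphism sends distinct attaching maps to distinct attaching maps.

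For (c), note that $F_{\beta+1}X$ is the $S_\beta$-localization of $X$. This is $LX$ once $S_\beta$ contains a representative of $X\to LX$. The assertion at limit ordinals follows because directed colimits in $\mathcal M$ preserve weak equivalences.

**Step 2: construction of $Q$.** It suffices to define $Q$ on a skeleton of $\mathcal M$. For an infinite cardinal $\lambda$, let $\mathcal A_\lambda$ be the small full subcategory of the skeleton on the objects with fewer than $\lambda$ simplices in total.

By recursion on $\lambda$ we construct $Q$ on $\mathcal A_\lambda$, together with compatible natural maps $q_\beta:F_\beta\to Q$ for all ordinals $\beta$. We require that for each $X$, the map $q_\beta(X)$ is a weak equivalence for all large $\beta$. At limit cardinals we take unions. It remains to extend the data from $\mathcal A$ to $\mathcal A'$, where $(\mathcal A,\mathcal A')$ is $(\mathcal A_\lambda,\mathcal A_{\lambda^+})$ or, initially, $(\varnothing,\mathcal A_\omega)$.

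For a functor $E$ defined at least on $\mathcal A$, let $E^\sharp$ be the left Kan extension of $E|\mathcal A$ to $\mathcal A'$. In the initial case $E^\sharp$ is empty. Otherwise, factorization through images shows that $E^\sharp X$ is the directed colimit of the $E(X_0)$, over the subobjects $X_0\subseteq X$ with fewer than $\lambda$ simplices. So $(-)^\sharp$ preserves objectwise weak equivalences. By (a), $F_\beta^\sharp\to F_\beta$ is a monomorphism.

Define functors on $\mathcal A'$ by
$$P_\beta=F_\beta\sqcup_{F_\beta^\sharp}Q^\sharp .$$
They restrict to $Q$ on $\mathcal A$ and form a continuous chain. The simplices of $P_\beta X$ are those of $Q^\sharp X$ together with those of $F_\beta X\setminus F_\beta^\sharp X$. By (b), $F_\beta X\cap F_\gamma^\sharp X=F_\beta^\sharp X$ for $\beta\le\gamma$. So $P_\beta\to P_\gamma$ is a monomorphism.

Choose $\beta_0$ so that for all $\beta\ge\beta_0$, the map $q_\beta$ is a weak equivalence on $\mathcal A$ and $F_\beta$ has local values on $\mathcal A'$. For such $\beta$, the map $F_\beta\to P_\beta$ is a pushout of a weak equivalence along a monomorphism, hence a weak equivalence. By (c), the maps $P_\beta\to P_\gamma$ for $\gamma\ge\beta\ge\beta_0$ are then weak equivalences too.

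These maps therefore belong to the class $\mathcal J$ of maps in $\operatorname{Fun}(\mathcal A',\mathcal M)$ that are monomorphisms, objectwise weak equivalences, and isomorphisms on $\mathcal A$. We use the following theorem of Makkai and Rosický [MR, Remark 3.8]. Under a colimit-preserving functor between locally presentable categories, the preimage of a weakly saturated class generated by a set is again generated by a set. Applied to the evaluation functor
$$\operatorname{Fun}(\mathcal A',\mathcal M)\to\prod_{X\in\mathcal A',\ c\in\mathcal C}\mathrm{sSet},$$
it shows that $\mathcal J$ is generated by a set.

The small object argument now gives a map $P_{\beta_0}\to Q'$ in $\mathcal J$ such that $Q'$ is injective with respect to $\mathcal J$. Extend this map successively over all $P_\beta$ with $\beta\ge\beta_0$. The extensions are weak equivalences by two-out-of-three. After replacing $Q'$ by an isomorphic functor, we have $Q'|\mathcal A=Q$. The composites $F_\beta\to P_\beta\to Q'$ extend the maps $q_\beta$. This completes the recursion.

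**Step 3: the axioms.** Put $\eta=q_0$. By (c), each $QX$ is local and each $\eta_X$ is an $L$-equivalence. Axioms (A1) and (A2) follow, because an $L$-equivalence between local objects is a weak equivalence. For any commutative square $\sigma$ in $\mathcal M$, we have $Q\sigma\simeq LQ\sigma\simeq L\sigma$ in $\mathcal M_\infty$. So (A3′) holds if $L$ is left exact. ∎

**Proof of Theorem B.**

(1)⇒(2). We follow [RT]. Under VP, every $\mathrm{Ord}$-indexed sequence of objects of a locally presentable category admits a map from some term to a later term [AR, 6.3].

Let $i$ be a generating cofibration of $\mathcal M$. There is a set of maps of arrows $i\to w$, with $w$ a $Q$-equivalence, through which every such map factors. Otherwise we could choose an $\mathrm{Ord}$-indexed sequence of such maps, none factoring through an earlier one. This would contradict VP in the category of arrows under $i$.

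This is the solution set condition in Smith's theorem [Be, Theorem 1.7]. The other hypotheses of that theorem are closure properties that hold in every model category, and hence in $\mathcal M_Q$. Its conclusion is that $\mathcal M_Q$ is cofibrantly generated.

(2)⇒(3) is immediate, and (3)⇔(4) is Lemma 2.1.

(3)⇒(5). Every presheaf ∞-category is equivalent to $\operatorname{Fun}(\mathcal C,\mathrm{sSet})_\infty$ for some small simplicial category $\mathcal C$ [HTT, 4.2.4.4]. By Proposition 6.2, any left exact localization of it is induced by a Bousfield endofunctor. By (3) and Theorem A, the localization is accessible.

(5)⇒(6) is Proposition 6.1, and (6)⇒(1) is Theorem 5.3. ∎
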